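\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\title{Non-large subgroups of profinite completions of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finitely generated closed subgroup of the profinite completion of the fundamental group of a compact orientable $3$-manifold either virtually maps onto a non-abelian free profinite group, or is cohomologically a free product of groups coming from Seifert fibred and Sol manifolds. For torsion-free hyperbolic virtually special groups the second alternative is projectivity, which proves a conjecture of Lopes and Zalesskii. We also determine exactly which finitely generated pro-$p$ groups occur.
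\end{abstract}

\section{Introduction}

Which profinite groups occur inside the profinite completion of a $3$-manifold group? Most of the known answers concern finitely generated subgroups whose finite quotients are restricted in advance. Wilton and Zalesskii showed that finitely generated pro-$p$ subgroups are free in the completion of a torsion-free hyperbolic virtually special group \cite[Theorem F]{WZ}, and are free pro-$p$ products of groups from a short list in the completion of a compact orientable $3$-manifold group \cite[Theorem 1.3]{WZp}. Zalesskii treated relatively hyperbolic virtually special groups \cite{Za}, and Lopes and Zalesskii described the finitely generated prosoluble subgroups \cite{LZ1}. In \cite{LZ2} they turned to pro-$\mathcal C$ subgroups, where $\mathcal C$ is closed under subgroups, quotients and extensions and does not contain all finite groups. They restricted the primes that occur in vertex stabilizers, and conjectured that finitely generated pro-$\mathcal C$ subgroups are projective in the torsion-free hyperbolic virtually special case.

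In this paper we use a weaker hypothesis than any of these. A profinite group is \emph{large} if some open subgroup maps onto the free profinite group $\wh F_2$. Every finite group is a section of a large group, so pro-$p$, prosoluble and pro-$\mathcal C$ groups are never large. Throughout, \emph{virtually special} means that a subgroup of finite index is the fundamental group of a compact special cube complex.

\begin{theorem}\label{hyp}
Let $\Gamma$ be a hyperbolic virtually special group. A finitely generated closed subgroup of $\wh\Gamma$ is large or virtually projective. If $\Gamma$ is torsion-free, it is large or projective.
\end{theorem}

This proves the conjecture of \cite{LZ2}. For torsion-free non-elementary $\Gamma$ the description is complete, because $\wh\Gamma$ contains $\wh F_2$ and hence every finitely generated projective group.

To deal with cusps and Seifert pieces, let $(K_i)$ be a countable, possibly finite or empty, family of closed subgroups of a profinite group $H$. We call $H$ a \emph{cohomological free product} of the $K_i$ if:
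\begin{enumerate}
\item[(1)] $K_i\cap hK_jh^{-1}=1$ unless $i=j$ and $h\in K_i$, and every open subgroup of $H$ contains all but finitely many $K_i$;
\item[(2)] for every finite $H$-module $A$, the restriction map $H^k(H,A)\to\bigoplus_i H^k(K_i,A)$ is surjective for $k=1$ and bijective for $k\geq2$.
\end{enumerate}
As in the Kurosh theorem, this allows an additional free factor. For the empty family it says that $H$ is projective.

\begin{theorem}\label{rel}
Let $\Gamma$ be torsion-free, virtually special and hyperbolic relative to $P_1,\ldots,P_m$, for instance the group of a cusped hyperbolic $3$-manifold. A finitely generated closed subgroup of $\wh\Gamma$ is large, or is a cohomological free product of its intersections with some conjugates of the closures $\ol P_j$.
\end{theorem}

Say that a profinite group is of \emph{Seifert or Sol type} if it embeds in the profinite completion of the fundamental group of a compact orientable Seifert fibred or Sol manifold. Our main result is the following.

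\begin{theorem}\label{main}
Let $M$ be a compact orientable $3$-manifold and $H$ a finitely generated closed subgroup of $\wh{\pi_1M}$ that is not large. Then $H$ is a cohomological free product of subgroups $K_i$ of Seifert or Sol type. Moreover, every pro-$p$ subgroup $P$ of $H$, finitely generated or not, is a free pro-$p$ product of a free pro-$p$ group and of subgroups of the form $P\cap hK_ih^{-1}$.
\end{theorem}

The last free product is taken over a profinite index space, as in \cite{Me}. The case in which $H$ is pro-$p$ gives the classification of \cite{WZp} in an exact form.

\begin{corollary}\label{list}
A finitely generated pro-$p$ group embeds in the profinite completion of the fundamental group of some compact orientable $3$-manifold if and only if it is a free pro-$p$ product of finitely many groups of the following kinds:
\begin{enumerate}
\item[(i)] $\Z_p$, finite cyclic $p$-groups and, for $p=2$, generalized quaternion groups;
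\item[(ii)] semidirect products $\Z_p\rtimes\Z_p$;
\item[(iii)] those pro-$p$ completions of groups of closed orientable Euclidean, Nil or Sol manifolds that have dimension $3$ as $p$-adic analytic groups;
\item[(iv)] the groups
$\langle z,c_1,\ldots,c_r,x_1,\ldots,x_s\mid c_i^{q_i}=z,\ x_jzx_j^{-1}=z^{\epsilon_j}\rangle$,
where the $q_i$ are powers of $p$ and $\epsilon_j=\pm1$, with $\epsilon_j=1$ if $p$ is odd.
\end{enumerate}
\end{corollary}

Thus the non-cyclic finite dihedral groups listed in \cite{WZp} do not occur, while all the non-abelian groups $\Z_p\rtimes\Z_p$, which are not named there, do.

Neither hypothesis of Theorem \ref{main} can be omitted. If $M$ is closed and hyperbolic, then $\wh{\pi_1M}$ is finitely generated and its Sylow subgroups are not large, yet all these groups have cohomological dimension $3$ and contain no copy of $\Z_p^2$. We leave two questions open. We do not describe these Sylow subgroups, and we do not prove that the group $H$ of Theorem \ref{main} embeds in the free profinite product of the $K_i$ and a free group.

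The outline of the proof comes from \cite{WZ,WZp}: one acts on the profinite trees of a malnormal hierarchy and of the Kneser--Milnor and JSJ decompositions, and removes cusps by Dehn filling. Lemma \ref{pingpong} is a version of \cite[Lemma 11.2]{WZ}. No structure theorem for groups acting on profinite trees is available in our generality, so we work with cohomology. The main new step is Proposition \ref{support}, which shows that only finitely many orbits of vertices and edges contribute to first cohomology. The pro-$p$ and prosoluble classifications quoted above are not used.

\section{Preliminaries}

All profinite groups are second countable, their subgroups are closed, and maps are continuous. A bar denotes closure in a profinite completion. We write $H^k(H)$ for $H^k(H,\F_p)$, and $C(Y)$ for the locally constant functions from a profinite space $Y$ to $\F_p$. A statement in which $p$ is not specified is meant for every prime.

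Being non-large is not obviously inherited by subgroups, so we use the following substitute.

\begin{definition}
A subgroup $H$ of a profinite group $G$ is \emph{thin} if there is no open subgroup $U\leq G$ with a homomorphism $U\to\wh F_2$ that is surjective on $H\cap U$. We say that $H$ \emph{satisfies (F)} if $H^1(U)$ is finite for every open $U\leq H$ and every $p$. It is \emph{admissible} if it is thin and satisfies (F).
\end{definition}

A finitely generated subgroup that is not large is admissible. Thinness passes to subgroups and conjugates of $H$. Admissibility passes to open subgroups of $H$, and to its images under homomorphisms defined on $G$. If $L$ is a retract of an open subgroup of $G$ and $H$ is thin in $G$, then $H\cap L$ is thin in $L$.

\subsection{Profinite trees and equivariant cohomology}

Suppose $H$ acts on a non-empty profinite space $Y$. Put
\[
H^k_H(Y)=H^k(H,C(Y)),\qquad J_Y=C(Y)/\F_p .
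\]
Restriction to the orbit of $y$ gives a map $H^k_H(Y)\to H^k(H_y)$.

\begin{lemma}\label{stalks}
\begin{enumerate}
\item[(a)] A class in $H^k_H(Y)$ that restricts to zero at every $y$ is zero.
\item[(b)] If $y_1,\ldots,y_r$ lie in distinct orbits, then $H^k_H(Y)\to\bigoplus_i H^k(H_{y_i})$ is surjective.
\item[(c)] If each class restricts non-trivially at only finitely many orbits, then $H^k_H(Y)=\bigoplus_{y\in H\bs Y}H^k(H_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $O\subseteq Y$ is clopen and invariant, then $H^k_H(Y)=H^k_H(O)\oplus H^k_H(Y\smallsetminus O)$. By Shapiro's lemma, $H^k(H_y)$ is the direct limit of $H^k_H(O)$ over those $O$ that contain $y$. All three statements follow, the first by compactness.
\end{proof}

A module $J$ is \emph{$H$-acyclic} if $H^k(H,J)=0$ for all $k\geq1$. Thus $J_Y$ is $H$-acyclic if and only if $H^k(H)\to H^k_H(Y)$ is surjective for $k\geq1$ and injective for $k\geq2$.

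\begin{lemma}\label{serre}
Let $N$ be an open normal subgroup of $H$ and $J$ an $N$-acyclic discrete $H$-module. If $H^k(U,J)=0$ for all $N\leq U\leq H$ and all large $k$, then $J$ is $H$-acyclic.
\end{lemma}
\begin{proof}
We have $H^k(U,J)=H^k(U/N,J^N)$. So $J^N$ is a cohomologically trivial $H/N$-module by \cite[IX, Theorem 8]{Se}.
\end{proof}

Let $\Gamma$ be the fundamental group of a finite graph of groups, with Bass--Serre tree $T$. The splitting is \emph{efficient} if $\Gamma$ is residually finite and the vertex and edge groups $\Gamma_s$ are separable and inherit their full profinite topologies. In that case $\wh T=\bigsqcup_s\wh\Gamma/\ol\Gamma_s$ is a profinite tree with compact vertex set $V$ and compact edge set $E$; see \cite{Ri}. In particular $J_V\cong C(E)$, so for $H\leq\wh\Gamma$ there is an exact sequence
\begin{equation}\label{MV}
\cdots\to H^{k-1}_H(E)\xrightarrow{\ \delta\ }H^k(H)\to H^k_H(V)\to H^k_H(E)\to\cdots .
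\end{equation}
The fixed set of a subgroup is empty or a profinite subtree, and finite groups fix vertices \cite[\S4.1]{Ri}. Hence $H$ fixes a vertex as soon as one of its open subgroups does. Paths, distances and \emph{abstract components} always refer to the underlying abstract graph of $\wh T$, which is a forest.

\subsection{Decompositions}

A \emph{malnormal family} in $H$ is a conjugation-invariant set $\K$ of non-trivial self-normalizing subgroups, any two of which intersect trivially. It \emph{converges to $1$} if every open normal subgroup contains all but finitely many conjugacy classes of its members. An action on a non-empty profinite space is \emph{malnormal} if no non-trivial element fixes two points.

\begin{definition}
A malnormal family $\K$ \emph{decomposes} $H$ if, for every open $U\leq H$, the restriction map
\begin{equation}\label{res}
H^k(U)\longrightarrow\prod_{K\in\K/U}H^k(U\cap K)
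\end{equation}
has image equal to the direct sum for $k\geq1$, and is injective for $k\geq2$. Here $K$ runs over representatives of the $U$-conjugacy classes.
\end{definition}

If $H$ satisfies (F), then so do the members of a decomposing family. The notion is transitive: replacing each member by a family that decomposes it, compatibly with conjugation, again gives a family that decomposes $H$.

\begin{lemma}\label{crit}
Let $H$ satisfy (F), and let $\K$ be a malnormal family in $H$.
\begin{enumerate}
\item[(a)] Suppose that, for $k=1$ and every open $U$, the map (\ref{res}) projects onto every finite subproduct. Then $\K$ converges to $1$.
\item[(b)] If $\K$ converges to $1$, it is the set of non-trivial stabilizers of a malnormal action on a second countable space.
\item[(c)] If $\K$ is the set of non-trivial stabilizers of a malnormal action on $Y$, then $\K$ decomposes $H$ if and only if $J_Y$ is $U$-acyclic for every open $U\leq H$.
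\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N$ be open and normal. If $K\not\leq N$, choose $g\in K$ of prime order $p$ modulo $N$, and put $U=N\langle g\rangle$. Then $H^1(U\cap K)\neq0$. There are finitely many possibilities for $U$, and by (F) each of them arises from only finitely many conjugacy classes of $K$.

(b) Let $K_1,K_2,\ldots$ represent the conjugacy classes, continuing with trivial groups if necessary, and put $K_\infty=1$. Take $Y=\bigsqcup_{i\leq\infty}H/K_i$, topologized as a quotient of $H\times(\mathbb N\cup\{\infty\})$. It is the inverse limit of the finite sets $H/N\sqcup\bigsqcup_{i\leq n}H/NK_i$, where $N$ is open and normal and contains $K_i$ for all $i>n$.

(c) Either condition implies the hypothesis of (a), so $\K$ converges to $1$. A class in $H^k_U(Y)$ with $k\geq1$ is inflated from a finite quotient of $U$, and therefore vanishes at all but finitely many orbits. By Lemma \ref{stalks}(c), $H^k_U(Y)$ is the direct sum of the groups $H^k(U\cap K)$.
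\end{proof}

\begin{proposition}\label{conseq}
Let $H$ satisfy (F) and be decomposed by $\K$. Then $H$ is a cohomological free product of representatives of the conjugacy classes in $\K$. Every pro-$p$ subgroup $P\leq H$ is a free pro-$p$ product of a free pro-$p$ group and of subgroups $P\cap K$ with $K\in\K$.
\end{proposition}
\begin{proof}
Condition (1) holds by Lemma \ref{crit}(a). Take $Y$ as in Lemma \ref{crit}(b). By (c) and a direct limit, $J_Y$ is acyclic for every closed subgroup of $H$.

Let $A$ be a finite $p$-primary $H$-module. Over a Sylow $p$-subgroup, $C(Y,A)/A$ has a finite filtration with quotients $J_Y$, so it is $H$-acyclic. As in the last proof, $H^k(H,C(Y,A))=\bigoplus_iH^k(K_i,A)$ for $k\geq1$. This gives (2).

The last statement is Mel'nikov's criterion \cite{Me}, and we recall the argument. The map $Y\to P\bs Y$ has a continuous section \cite[Lemma 5.6.7]{RZ}. Let $\Pi$ be the free pro-$p$ product of the stabilizers $P_y$ over its image. Both $H^1(\Pi)$ and $H^1_P(Y)$ consist of the continuous families of characters of these stabilizers, so $H^1(P)\to H^1(\Pi)$ is onto. We can therefore choose a free pro-$p$ group $F$ and a map $F\to P$ such that $\Pi\amalg F\to P$ induces an isomorphism on $H^1$. It induces an injection on $H^2$, because $H^2(P)\to\prod_yH^2(P_y)$ is injective. Hence it is an isomorphism \cite[(1.6.15)]{NSW}.
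\end{proof}

\subsection{Virtually special groups}

Virtually special groups are good in the sense of Serre \cite{WZ}. We need the following facts about quasiconvex subgroups $K$ and $W$ of a hyperbolic group $\Gamma$ that is the fundamental group of a compact special cube complex.

\begin{enumerate}
\item[(S1)] $K$ is a retract of a subgroup of finite index \cite{HW}. In particular it is separable and $\ol K=\wh K$.
\item[(S2)] Double cosets $WgK$ are separable \cite{Mi1}, and $\ol W\cap\ol K=\ol{W\cap K}$ \cite{Mi2}.
\item[(S3)] $K$ is malnormal in some subgroup of finite index. If finitely many quasiconvex subgroups form a malnormal collection in $\Gamma$, then so do their closures in $\wh\Gamma$ \cite{WZ}.
\item[(S4)] Suppose $K$ is malnormal. There is a finite set $B\subseteq K\smallsetminus W$ with the following property. If $K'$ has finite index in $K$, contains $W\cap K$ and misses $B$, then $L=\langle W,K'\rangle$ is quasiconvex and equals $W*_{W\cap K}K'$. Moreover, every intersection of $L$ with a conjugate of $K$ is conjugate in $L$ into $W$ or into $K'$.
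\end{enumerate}
Statement (S4) is due to Gitik \cite{Gi} and, for the last sentence, to Mart\'inez-Pedroza \cite[Theorem 1.1]{MP}, applied to $\Gamma$ relative to $K$. Such subgroups $K'$ exist by (S1).

Say that finite subgroups $Q_1,\ldots,Q_m$ of a group $\Lambda$, with $m\geq1$, \emph{control its cohomology} if there is $d$ such that $H^k(\Lambda,A)\to\bigoplus_iH^k(Q_i,A)$ is an isomorphism for all $A$ and all $k>d$. For example, let $\Lambda$ be the group of a compact hyperbolic $2$-orbifold whose singular points are cone points. The action on the universal cover shows that the groups of the cone points (or the trivial group, if there are none) control its cohomology.

\begin{enumerate}
\item[(S5)] Let $\Gamma$ be as in Theorem \ref{rel}, with $m\geq 1$. There are finite-index subgroups $\dot P_i\leq P_i$ with the following property. If $N_i\lhd P_i$ has finite index and lies in $\dot P_i$, then the \emph{filling} $\Lambda=\Gamma/\langle\!\langle N_1,\ldots,N_m\rangle\!\rangle$ is hyperbolic and virtually special, and the groups $P_i/N_i$ embed in $\Lambda$ and control its cohomology.
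\end{enumerate}
Here embedding and hyperbolicity are proved in \cite{Os}, and virtual specialness is \cite[Theorem 2]{Ei}. By the excision theorem of Petrosyan and Sun \cite{PS}, the relative cohomology of $(\Lambda,\{P_i/N_i\})$ equals that of $(\Gamma,\{P_i\})$. The latter vanishes in high degrees, since $\Gamma$ has finite cohomological dimension.

\section{Thin groups acting on profinite trees}

\begin{lemma}\label{pingpong}
Let $\wh T$ be the profinite tree of an efficient splitting of $\Gamma$, and let $H\leq\wh\Gamma$ be thin. Let $\gamma$ be a reduced path of finite positive length from $v$ to $w$. Then $H_v$ fixes the first edge of $\gamma$, or $H_w$ fixes the last edge, or the pointwise stabilizer $H_\gamma$ has index $2$ in both $H_v$ and $H_w$.
\end{lemma}
\begin{proof}
Suppose not. Then $H_v$ moves the first edge, $H_w$ moves the last, and one of them, say $H_v$, carries $\gamma$ to at least three different paths. These conditions, and the fact that $\gamma$ is reduced, are witnessed by finitely many inequalities between edges. Choose $N\lhd\Gamma$ of finite index such that these persist in $\ol N\bs\wh T$.

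Replace each vertex and edge group by its image in $\Gamma/N$. This gives a finite graph of finite groups, with virtually free fundamental group $\Lambda$ and tree $T_\Lambda$. The map $\wh T\to\ol N\bs\wh T$ factors through $\wh T_\Lambda$, so the inequalities persist there. As the vertex groups are finite, $T_\Lambda$ is an abstract component of $\wh T_\Lambda$, and its vertex stabilizers in $\wh\Lambda$ lie in $\Lambda$. After conjugating $H$, we may therefore assume that $\gamma$ maps to a reduced path $\gamma'$ in $T_\Lambda$, and that $H_v$ and $H_w$ map to finite subgroups $A$ and $B$ of $\Lambda$.

The fixed subtrees of $A$ and $B$ are disjoint, and $\gamma'$ is the shortest path between them. So $\langle A,B\rangle$ is infinite. If it were virtually cyclic it would preserve a line. This line would meet both fixed subtrees and hence contain $\gamma'$, and then $\gamma'$ would have at most two $A$-translates. Thus $\langle A,B\rangle$ contains a free group $F$ of rank two, which we may take inside a free subgroup of finite index in $\Lambda$. By M.~Hall's theorem, $F$ is a retract of a finite-index subgroup of $\Lambda$. We obtain a map from an open subgroup $U\leq\wh\Gamma$ to $\wh F$ that is surjective on $H\cap U$, a contradiction.
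\end{proof}

\subsection{Hyperbolic groups}

We use the following form of the malnormal hierarchy.

\begin{lemma}\label{trees}
Every hyperbolic virtually special group has a subgroup $\Gamma$ of finite index, the fundamental group of a compact special cube complex, that acts cocompactly on trees $T_1,\ldots,T_m$ in such a way that:
\begin{enumerate}
\item[(a)] vertex and edge stabilizers are quasiconvex and malnormal;
\item[(b)] the two endpoints of an edge lie in different orbits;
\item[(c)] no non-trivial element of $\wh\Gamma$ fixes two edges of $\wh T_j$;
\item[(d)] no non-trivial subgroup of $\Gamma$ fixes a vertex in every $T_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a compact special cube complex $X$. By (S3), each hyperplane subgroup is malnormal in a subgroup of finite index. Take a finite regular cover $X'$ whose group lies in all of these subgroups, and let the $T_j$ be the trees dual to the hyperplanes of $X'$. No non-trivial element of $\pi_1X'$ fixes two edges of $T_j$. Let $\Gamma$ be the kernel of $\pi_1X'\to H_1(X',\Z/2)$.

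The group $\Gamma$ preserves the bipartition of each $T_j$, which gives (b). Distinct vertices in one orbit are then at distance at least $2$, so vertex stabilizers, like edge stabilizers, are malnormal. Edge stabilizers are quasiconvex, and hence so are vertex stabilizers. Item (c) follows from (S3). Finally, the combinatorial distance between vertices of $\widetilde X$ is the sum of the distances between their images in the $T_j$. So a subgroup that fixes a vertex in every $T_j$ is finite, and therefore trivial.
\end{proof}

Fix such a $\Gamma$. The \emph{depth} of a subgroup is the number of trees $T_j$ in which it fixes no vertex. Let $K$ be a malnormal quasiconvex subgroup of positive depth. Choose $T=T_j$ in which $K$ fixes no vertex, and let $S\subseteq T$ be its minimal invariant subtree. Then $K\bs S$ is finite, the stabilizers $K_s=K\cap\Gamma_s$ are malnormal and quasiconvex, and the vertex stabilizers have smaller depth than $K$. This splitting of $K$ is efficient by (S1), and by (S2) its profinite tree is the subtree $\wh S=\ol KS$ of $\wh T$.

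Let $H\leq\wh\Gamma$ be thin. A coset $y=x\ol K$ determines the subtree $S_y=x\wh S$, on which $H_y=H\cap x\ol Kx^{-1}$ acts. Call $y$ \emph{active} if $H_y$ fixes no vertex of $\wh T$. In that case no open subgroup of $H_y$ fixes an edge of $\wh T$.

\begin{lemma}\label{disjoint}
If $y$ and $y'$ are distinct active cosets, then $S_y$ and $S_{y'}$ have no common edge.
\end{lemma}
\begin{proof}
Suppose $e$ is a common edge. Translating, and conjugating $H$ accordingly, we may assume that $y=\ol K$ and $e\in S$. Put $W=\Gamma_e$. We can write $y'=x\ol K$ with $x^{-1}e\in S$. Then $x^{-1}e=g^{-1}e$ for some $g\in\Gamma$, so $y'=wg\ol K$ with $w\in\ol W$.

\emph{Case 1: $g\in WK$.} We may assume that $g=1$, and then $w\notin\ol K$. Take $L=W*_{W\cap K}K'$ as in (S4). By (S1), $H\cap\ol L$ is thin in $\wh L$. In the profinite tree of this amalgam, the vertices $\ol{K'}$, $\ol W$ and $w\ol{K'}$ form a reduced path. The stabilizers in $H$ of its two ends are open in $H_y$ and $H_{y'}$. The stabilizers of its edges lie in $\ol W$, so they fix $e$, and hence have infinite index in the stabilizers of the ends. This contradicts Lemma \ref{pingpong}.

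\emph{Case 2: $g\notin WK$.} By (S2), choose $N\lhd\Gamma$ of finite index such that $g\notin WKN$ and $(W\cap K)N$ misses the finite set of (S4). Put $K'=(W\cap K)(N\cap K)$ and $L=\langle W,K'\rangle$. Then $L\subseteq WN$, so $g\notin LK$.

Let $K_2=gKg^{-1}$ and $I=L\cap K_2$. If $I$ were non-trivial and conjugate in $L$ into $K'$, malnormality would give $g\in LK$. So by (S4), $I$ is conjugate into $W$, and $\ol I$ fixes an edge of $\wh T$. Apply (S4) again, to $L$ and $K_2$, to obtain a quasiconvex amalgam $L*_IK_2'$ with $K_2'$ of finite index in $K_2$.

Put $H'=w^{-1}Hw$. The group $H'\cap\ol{K_2'}$ is open in $w^{-1}H_{y'}w$. Since $w\in\ol L$, the group $H'\cap\ol L$ contains $w^{-1}(H\cap\ol{K'})w$, which is open in $w^{-1}H_yw$. As $y$ and $y'$ are active, $H'\cap\ol I$ has infinite index in both $H'\cap\ol L$ and $H'\cap\ol{K_2'}$. This contradicts Lemma \ref{pingpong}, applied to an edge of the tree of $L*_IK_2'$.
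\end{proof}

\begin{proposition}\label{support}
Let $H\leq\wh\Gamma$ be thin with $H^1(H)$ finite, and let $K\leq\Gamma$ be malnormal and quasiconvex. Then
\[
\beta(K)=\sum_{y\in H\bs\wh\Gamma/\ol K}\dim H^1(H_y)<\infty .
\]
\end{proposition}
\begin{proof}
We use induction on the depth of $K$. In depth $0$ we have $K=1$. Otherwise keep the notation above, and let $\Theta_y\leq H^1(H_y)$ be the image of the map
\[
\delta\colon C(H_y\bs E(S_y))\to H^1(H_y)
\]
in (\ref{MV}). By (\ref{MV}) and Lemma \ref{stalks}(a), the dimension of $H^1(H_y)/\Theta_y$ is at most the sum of $\dim H^1(H_y\cap H_v)$ over the $H_y$-orbits of vertices $v\in S_y$. The pairs $(y,v)$ with $v\in V(S_y)$ form the $\wh\Gamma$-space $\bigsqcup_{v\in K\bs V(S)}\wh\Gamma/\ol K_v$. Hence
\[
\beta(K)\leq\sum_{y\in H\bs\wh\Gamma/\ol K}\dim\Theta_y+\sum_{v\in K\bs V(S)}\beta(K_v).
\]
The second sum is finite by induction. We show that the first is at most $\dim H^1(H)$.

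A function on $H_y\bs E(S_y)$ extends to $H_y\bs E(\wh T)$. So by (\ref{MV}) for $\wh T$, the classes in $\Theta_y$ vanish on every subgroup of $H_y$ that fixes a vertex of $\wh T$. Thus $\Theta_y=0$ unless $y$ is active.

Let $y_1,\ldots,y_r$ be active cosets in distinct $H$-orbits. If $h\in H$ carries an edge of $S_{y_i}$ into $S_{y_j}$, then $hy_i=y_j$ by Lemma \ref{disjoint}, so $i=j$ and $h\in H_{y_i}$. Therefore
\[
\bigsqcup_iH_{y_i}\bs E(S_{y_i})\longrightarrow H\bs E(\wh T)
\]
is an injection of profinite spaces, and every locally constant function on the source extends to the target. By naturality of $\delta$, the image of $H^1(H)\to\bigoplus_iH^1(H_{y_i})$ contains $\bigoplus_i\Theta_{y_i}$. This gives the required bound.
\end{proof}

We can now prove Theorem \ref{hyp}, in a slightly stronger form.

\begin{theorem}\label{proj}
Let $\Gamma_0$ be hyperbolic and virtually special. Every admissible subgroup of $\wh\Gamma_0$ is virtually projective, and is projective if $\Gamma_0$ is torsion-free.
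\end{theorem}
\begin{proof}
Take $\Gamma\leq\Gamma_0$ as in Lemma \ref{trees}. We claim that if $K\leq\Gamma$ is malnormal and quasiconvex, and $H\leq\ol K$ is thin in $\wh\Gamma$ with $H^1(H)$ finite, then $H^2(H)=0$. The proof is by induction on the depth of $K$, the case of depth $0$ being trivial.

Let $V$ and $E$ be the vertex and edge sets of $\wh S$. Apply Proposition \ref{support} to the groups $K_s$. It shows that $H^1(H_s)$ is finite for every $s\in\wh S$, and is zero outside finitely many $H$-orbits. By induction $H^2(H_v)=0$ for every $v\in V$, so $H^2_H(V)=0$. By (\ref{MV}) and Lemma \ref{stalks}(c), it remains to show that
\[
\bigoplus_{v\in H\bs V}H^1(H_v)\longrightarrow\bigoplus_{e\in H\bs E}H^1(H_e)
\]
is surjective.

Let $e$ be an edge with $H_e\neq1$. If $H_e$ had index $2$ in the stabilizer of an endpoint, it would fix two edges, contrary to Lemma \ref{trees}(c). So by Lemma \ref{pingpong}, $H_e=H_v$ for an endpoint $v$ of $e$. All other edges at $v$ then have trivial stabilizer, and the other endpoint of $e$ is not in the orbit of $v$. Hence the summand $H^1(H_v)$ maps isomorphically onto the summand $H^1(H_e)$. This proves the claim.

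Now let $H\leq\wh\Gamma_0$ be admissible. The claim for $K=\Gamma$ gives $H^2(U)=0$ for every open $U\leq H\cap\wh\Gamma$. So the Sylow subgroups of $H\cap\wh\Gamma$ are free, and $H\cap\wh\Gamma$ is projective. If $\Gamma_0$ is torsion-free, then $\wh\Gamma_0$ has finite cohomological dimension by goodness. In that case $H$ has the same cohomological dimension as its open subgroups.
\end{proof}

\subsection{Finite subgroups and fillings}

\begin{lemma}\label{cone}
Let $\Lambda$ be a hyperbolic virtually special group whose cohomology is controlled by finite subgroups $Q_i$, and let $Y=\bigsqcup_i\wh\Lambda/Q_i$. Then the action of $\wh\Lambda$ on $Y$ is malnormal, and $J_Y$ is $H$-acyclic for every virtually projective $H\leq\wh\Lambda$.
\end{lemma}
\begin{proof}
By goodness and direct limits, $H^k(\wh\Lambda,A)\to\bigoplus_iH^k(Q_i,A)$ is an isomorphism for $k>d$ and every discrete torsion module $A$. Let $H$ be any subgroup of $\wh\Lambda$, and take $A=C(H\bs\wh\Lambda)$. By Shapiro's lemma, $H^k(H)\to H^k_H(Y)$ is an isomorphism for $k>d$.

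If $H$ has order $p$, this and Lemma \ref{stalks} show that $H$ fixes exactly one point of $Y$. Point stabilizers are finite, so the action is malnormal.

It also follows that $H^k(H,J_Y)=0$ for all $H$ and all $k>d$. If $H$ is virtually projective, choose a projective open normal subgroup $N$ that acts freely on $Y$. Then $H^k(N,J_Y)=H^{k+1}(N)=0$ for $k\geq1$, and Lemma \ref{serre} applies.
\end{proof}

Let $\Gamma$ be as in (S5). A sequence of fillings $\Lambda_n$ as in (S5) is \emph{cofinal} if the subgroups $N_i$ decrease with $n$ and eventually lie in any given finite-index subgroup of $P_i$.

\begin{proposition}\label{cusps}
Let $H\leq\wh\Gamma$ satisfy (F), and suppose that its images in the completions $\wh\Lambda_n$ of a cofinal sequence of fillings are virtually projective. Then $H$ is decomposed by its non-trivial intersections with the conjugates of the $\ol P_i$.
\end{proposition}
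\begin{proof}
Every finite quotient of $\Gamma$ factors through some $\Lambda_n$. So $\wh\Gamma=\varprojlim\wh\Lambda_n$, and $Y=\bigsqcup_i\wh\Gamma/\ol P_i$ is the inverse limit of the spaces $Y_n$ of Lemma \ref{cone}. Hence the action on $Y$ is malnormal. If $U\leq H$ is open, with images $U_n$, then $H^k(U,J_Y)=\varinjlim H^k(U_n,J_{Y_n})=0$ for $k\geq1$. Now apply Lemma \ref{crit}(c).
\end{proof}

Theorem \ref{rel} follows from Theorem \ref{proj} and Propositions \ref{cusps} and \ref{conseq}. For Section 4 we need one more lemma, which is in the spirit of Quillen \cite{Qu}.

\begin{lemma}\label{smith}
A virtually projective group $H$ that satisfies (F) has finitely many conjugacy classes of subgroups of order $p$.
\end{lemma}
\begin{proof}
Let $N$ be a projective open normal subgroup. It is torsion-free, so we may assume that $|H/N|=p$. The Lyndon--Hochschild--Serre spectral sequence gives $\dim H^k(H)\leq1+\dim H^1(N)$ for all $k$.

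Let $C_1,\ldots,C_r$ be pairwise non-conjugate subgroups of order $p$. They remain so in a finite quotient $Q$ through which $H\to H/N$ factors. Let $\chi$ be a faithful linear character of $H/N$, and let $t$ be its first Chern class modulo $p$. By Mackey's formula, the virtual representation $\mathrm{Ind}_{C_i}^Q(\chi-1)$ restricts to $0$ on $C_j$ for $j\neq i$, and to $m_i(\chi-1)$ on $C_i$, where $m_i=|N_Q(C_i):C_i|$. So its total Chern class restricts to $1$ on $C_j$ and to $(1+t)^{m_i}$ on $C_i$.

Thus some class of positive degree vanishes on each $C_j$ with $j\neq i$ and is not nilpotent on $C_i$. Suitable powers of these $r$ classes lie in one degree, where they are linearly independent. Hence $r\leq1+\dim H^1(N)$.
\end{proof}

\section{Subgroups of profinite completions of 3-manifold groups}

We refer to \cite{AFW} for standard facts about $3$-manifold groups, including geometrization, residual finiteness and goodness. Finite-volume hyperbolic $3$-manifold groups are virtually special \cite{Ag,Wi}, and JSJ decompositions are efficient \cite{WZg}.

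\subsection{Reduction to the non-geometric case}

A compact manifold with boundary is a retract of its double. So by Proposition \ref{conseq}, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{closed}
Let $M$ be a closed orientable $3$-manifold. Every admissible subgroup $H\leq\wh{\pi_1M}$ is decomposed by a family of subgroups of Seifert or Sol type.
\end{theorem}

The Kneser--Milnor decomposition gives an action on a profinite tree with trivial edge stabilizers. The action on the vertex set $V$ is malnormal, and $J_V\cong C(E)$ is acyclic for every subgroup. By Lemma \ref{crit}(c), $H$ is decomposed by its non-trivial vertex stabilizers. The groups of the prime summands are retracts of $\pi_1M$, so these stabilizers are conjugate to admissible subgroups of their completions. By transitivity we may assume that $M$ is prime.

If $M$ is Seifert fibred or a Sol manifold, the family $\{H\}$ will do (or the empty family, if $H=1$). If $M$ is hyperbolic, the empty family will do, by Theorem \ref{proj}. We may therefore assume that $M$ is irreducible and not geometric. Then $\wh{\pi_1M}$ has cohomological dimension $3$ by goodness, and in particular is torsion-free.

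\subsection{Filling the JSJ tori}

Choose a finite regular cover $M'$ of $M$ in which every Seifert piece is a product $\Sigma\times S^1$, with $\Sigma$ orientable and $\chi(\Sigma)<0$. Let $\Gamma=\pi_1M'$, and let $T$ be its JSJ tree. For a Seifert vertex $v$, let $z_v$ generate the fibre subgroup. For an edge $e$ with endpoints $v$ and $w$, put $A_e=\langle z_v,z_w\rangle$ if both are Seifert vertices, and $A_e=\Gamma_e$ otherwise. Adjacent fibres are independent, so $A_e$ has finite index in $\Gamma_e\cong\Z^2$.

Let $n$ range over large factorials, and let $\Gamma_n$ be the quotient of $\Gamma$ by the $n$th powers of all elements of the groups $A_e$. It is the fundamental group of a graph of groups with finite edge groups $\Gamma_e/A_e^n$. At a hyperbolic vertex the vertex group is a filling as in (S5). At a Seifert vertex it is $\Delta\times\Z/n$, where $\Delta$ is the group of the hyperbolic orbifold obtained by capping off $\partial\Sigma$ with cone discs.

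The vertex groups are hyperbolic and virtually special, and the edge groups are finite. So the splitting is efficient, and $\Gamma_n$ is virtually a free product of hyperbolic special groups and a free group. Hence $\Gamma_n$ is hyperbolic and virtually special. Let $T_n$ be its tree. Every finite quotient of $\Gamma$ factors through some $\Gamma_n$, so
\[
\wh\Gamma=\varprojlim\wh\Gamma_n,\qquad\wh T=\varprojlim\wh T_n .
\]

\begin{lemma}\label{acyl}
The fixed set of a non-trivial element of $\wh\Gamma_n$ in $\wh T_n$, or of $\wh\Gamma$ in $\wh T$, has diameter at most $2$. The middle vertex of a fixed reduced path of length $2$ is a Seifert vertex.
\end{lemma}
\begin{proof}
By passing to the limit, it suffices to treat $\wh\Gamma_n$. For a Seifert vertex $v\in\wh T_n$, let $Z_v$ be the corresponding conjugate of $\Z/n$. For a hyperbolic vertex put $Z_v=1$. By Lemma \ref{cone}, applied to the filling or to $\Delta$, an element that fixes two edges at $v$ lies in $Z_v$. The choice of $A_e$ ensures that $Z_v\cap Z_w=1$ when $v$ and $w$ are adjacent.

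If $g\neq1$ fixes no edge, then it fixes at most one vertex. Otherwise, for each fixed edge $e$ let $c(e)$ be the endpoint $v$ with $g\in Z_v$ if there is one, and let $c(e)=e$ if not. Since the edge groups are finite, which case occurs is locally constant in $e$, so $c$ is continuous. It takes the same value on two fixed edges with a common vertex. The fixed subtree is connected and has a compact edge set, so each of its vertices lies on one of its edges. Thus $c$ defines a continuous function on the fixed subtree that is constant along edges, and by connectedness it is constant. The fixed set is therefore a single edge or lies in the star of a Seifert vertex.
\end{proof}

\begin{lemma}\label{seven}
Let $R$ be a thin subgroup of $\wh\Gamma$ or $\wh\Gamma_n$. Let $u_0,\ldots,u_m$ be a reduced path in the corresponding tree, with $m\geq7$ and with $R_{u_0}$ and $R_{u_m}$ non-trivial. Then for some $i\leq2$ the group $R_{u_i}$ has order $2$ and the edge from $u_i$ to $u_{i+1}$ has trivial stabilizer.
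\end{lemma}
\begin{proof}
Take a non-trivial element of $R_{u_0}$, and let $u_i$ be the last vertex of the path that it fixes. Then $i\leq2$, and $R_{u_i}$ moves the next edge. Define $u_j$, with $j\geq m-2$, in the same way from the other end. The path from $u_i$ to $u_j$ has length at least $3$, so its stabilizer is trivial. By Lemma \ref{pingpong}, $R_{u_i}$ has order $2$.
\end{proof}

\subsection{Non-geometric manifolds}

\begin{proposition}\label{jsj}
An admissible subgroup $H\leq\wh\Gamma$ is decomposed by a family of vertex stabilizers that contains, as subgroups of its members, all non-trivial vertex stabilizers of $H$.
\end{proposition}
\begin{proof}
Let $\K$ consist of the stabilizers in $H$ of those abstract components of $\wh T$ that contain a vertex with non-trivial stabilizer. Since $\wh\Gamma$ is torsion-free, Lemma \ref{seven} shows that such vertices form a set of diameter at most $6$ in each component. The stabilizer of the component preserves this bounded set, so it is the stabilizer of one of the vertices of the component. By Lemma \ref{acyl}, $\K$ is a malnormal family. An open subgroup $U\leq H$ is again admissible, and its family is $\{U\cap K:K\in\K\}$. So whatever we prove about (\ref{res}) for $U=H$ holds for all open $U$.

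\emph{Step 1: the quotients.} Let $H_n$ be the image of $H$ in $\wh\Gamma_n$. It is virtually projective by Theorem \ref{proj}. Let $E_n$ be the set of edges of $\wh T_n$ with non-trivial stabilizer in $H_n$. Each such edge is fixed by a subgroup of prime order, and the prime divides the order of an edge group. By Lemmas \ref{smith} and \ref{acyl}, $E_n$ is closed, and the abstract components of the subgraph it spans fall into finitely many orbits. By Lemma \ref{seven} these components have diameter at most $6$, so they are closed.

Let $Y_n$ be obtained from $V(\wh T_n)$ by identifying the vertices of each such component. For a component $D$, this collapses the closed set of vertices of $H_nD$ onto the profinite space $H_n/(H_n)_D$. There are finitely many orbits of components, so $Y_n$ is a profinite space. The stabilizer of any point of $Y_n$ preserves a bounded subtree, and hence fixes a vertex.

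The isomorphism $J_{V(\wh T_n)}\cong C(E(\wh T_n))$ identifies $J_{Y_n}$ with the functions on edges that vanish on $E_n$. This module is the direct limit of the $C(O)$, where $O$ runs over the invariant clopen sets of edges disjoint from $E_n$. The group $H_n$ acts freely on each $O$, so $J_{Y_n}$ is $H_n$-acyclic. Thus
\begin{equation}\label{level}
H^k(H_n)\longrightarrow H^k_{H_n}(Y_n)
\end{equation}
is surjective for $k\geq1$ and injective for $k\geq2$.

\emph{Step 2: injectivity.} Let $k\geq2$. By Step 1 and Lemma \ref{stalks}(a), $H^k(H_n)$ injects into $H^k_{H_n}(V(\wh T_n))$. Taking direct limits, $H^k(H)$ injects into $H^k_H(V(\wh T))$. So a non-zero class is non-zero on some vertex stabilizer, and hence on some member of $\K$.

\emph{Step 3: finite subproducts.} Let $K_1,\ldots,K_r\in\K$ be pairwise non-conjugate, and write $K_i=H_{v_i}$ with $v_i$ in the corresponding component. Let $c_i\in H^k(K_i)$ with $k\geq1$, and extend $c_i$ to an open subgroup $U_i\geq K_i$.

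For $h\in H$, the vertices $v_i$ and $hv_j$ are within distance $6$ only if $i=j$ and $h\in K_i$. By compactness, for large $n$ their images in $\wh T_n$ are within distance $6$ only if $i=j$ and $h\in U_i$. So the images of the $v_i$ in $Y_n$ lie in distinct orbits, and their stabilizers lie in the images of the $U_i$. For large $n$ the extended classes are also inflated from the images of the $U_i$ in $H_n$. By Lemma \ref{stalks}(b) and the surjectivity of (\ref{level}), some class in $H^k(H)$ restricts to $c_i$ on each $K_i$.

\emph{Step 4: the direct sum.} By Step 3 and Lemma \ref{crit}(a), $\K$ converges to $1$. So the image of (\ref{res}) lies in the direct sum. Conversely, let $c\in H^k(K_1)$, and choose $\alpha\in H^k(H)$ restricting to $c$. Let $K_2,\ldots,K_r$ represent the other conjugacy classes on which $\alpha$ is non-zero.

For large $n$, the class $\alpha$ is inflated from some $\alpha_n\in H^k(H_n)$, and the images of $v_1,\ldots,v_r$ in $Y_n$ lie in distinct orbits. Choose an invariant clopen subset of $Y_n$ that contains the first of these images and none of the others. Multiply the image of $\alpha_n$ under (\ref{level}) by its characteristic function, lift the result to $H^k(H_n)$, and inflate to $H$. Every member of $\K$ fixes a point of $Y_n$, so the new class restricts on it either to zero or to the restriction of $\alpha$. It therefore restricts to $c$ on $K_1$ and to zero on all other conjugacy classes.
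\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $H\leq\wh{\pi_1M}$ be admissible, and put $H'=H\cap\wh\Gamma$. Apply Proposition \ref{jsj} to $H'$. If a member of the resulting family is the stabilizer of a hyperbolic vertex, then it satisfies (F), and its images in the $\wh\Gamma_n$ are virtually projective. By Proposition \ref{cusps} it is decomposed by its non-trivial stabilizers of edges at that vertex. By transitivity, $H'$ is decomposed by a family $\K'$ of stabilizers of edges and Seifert vertices.

Every non-trivial stabilizer of an edge or Seifert vertex lies in a member of $\K'$, so $\K'$ consists of the maximal such stabilizers. The action of $\wh\Gamma$ on $\wh T$ extends to $\wh{\pi_1M}$, possibly with inversions. Hence $\K'$ is invariant under conjugation by $H$.

Let $\K$ be the set of normalizers $K=N_H(K')$ with $K'\in\K'$. Then $K\cap H'=K'$, and since $H$ is torsion-free, $\K$ is a malnormal family. It converges to $1$. Otherwise, infinitely many pairwise non-conjugate members would contain elements outside some open normal subgroup. A limit point $g\neq1$ of these elements would satisfy $g^{|H:H'|}=1$, because $\K'$ converges to $1$.

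Take an $H$-space $Y$ for $\K$ as in Lemma \ref{crit}(b), and let $U\leq H$ be open. By Lemma \ref{crit}(c) applied to $H'$, the module $J_Y$ is $(U\cap H')$-acyclic. Since $H$ has finite cohomological dimension, Lemma \ref{serre} shows that $J_Y$ is $U$-acyclic. So $\K$ decomposes $H$.

Finally, $K$ preserves the fixed subtree of $K'$. By Lemma \ref{acyl}, the centre of this subtree is a Seifert vertex or the midpoint of an edge. Hence $K$ is conjugate into the closure of the group of a Seifert piece or JSJ torus of $M$; an inverted edge corresponds to a twisted interval bundle over the Klein bottle. By efficiency, this closure is the profinite completion of that group.
\end{proof}

\subsection{Seifert fibred and Sol manifolds}

We turn to Corollary \ref{list}. By Theorem \ref{main}, a finitely generated pro-$p$ subgroup of $\wh{\pi_1M}$ is a free pro-$p$ product of a free pro-$p$ group and groups of Seifert or Sol type. There are finitely many non-trivial factors, all finitely generated. So let $K$ be a non-trivial finitely generated pro-$p$ subgroup of $\wh\pi$, where $\pi$ is the group of a compact orientable Seifert fibred or Sol manifold $N$.

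If $\pi$ is finite, then $K$ acts freely on $S^3$, so it is cyclic or generalized quaternion. If $\pi$ is $\Z$ or $C_2*C_2$, then $K$ is $\Z_p$, $C_2$ or $C_2\amalg C_2$.

Suppose $N$ is closed and has Euclidean, Nil or Sol geometry. By doubling, this also covers Seifert manifolds with boundary and Euclidean base. The group $\pi$ has a normal subgroup $\Z^2\rtimes\Z$ of finite index whose monodromy is trivial modulo $p$. The completion of this subgroup has a normal Hall $p'$-subgroup $O$ with quotient $\Z_p^2\rtimes\Z_p$. Hence $K$ is a torsion-free $p$-adic analytic group of dimension at most $3$. In dimension $1$ it is $\Z_p$. In dimension $2$ it is a Demushkin group of Euler characteristic zero, so it is $\Z_p\rtimes\Z_p$. In dimension $3$ the subgroup $KO$ is open in $\wh\pi$ and has maximal pro-$p$ quotient $K$. So $K$ is the pro-$p$ completion of the group of a finite cover of $N$, and is of type (iii).

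There remains the case of a hyperbolic base orbifold, with group $\Delta$. Here $\wh\pi$ is torsion-free and is an extension of $\wh\Z$ by $\wh\Delta$. The image of $K$ in $\wh\Delta$ is virtually projective by Theorem \ref{proj}. By Lemmas \ref{cone} and \ref{crit}(c) and Proposition \ref{conseq}, it is a free pro-$p$ product of finitely many finite cyclic groups and copies of $\Z_p$. If $K\cap\wh\Z=1$, then $K$ is free. Otherwise $K\cap\wh\Z$ is a copy of $\Z_p$, with generator $z$, on which $K$ acts by signs. The preimage in $K$ of a finite factor of order $q_i$ is torsion-free and virtually $\Z_p$, so it is procyclic and has a generator $c_i$ with $c_i^{q_i}=z$. Lifting generators of the other factors to elements $x_j$ shows that $K$ is of type (iv).

\subsection{Realizing the list}

The groups of type (i) occur for $S^2\times S^1$ and for spherical manifolds. For type (iii), a Sylow $p$-subgroup of $\wh\pi$ is torsion-free of dimension $3$. It maps onto the pro-$p$ completion with finite kernel, and hence isomorphically.

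Let $K$ be of type (iv). The abstract group $\pi$ with the same presentation is the group of an orientable Seifert manifold with boundary, and $K$ is its pro-$p$ completion. A Sylow $p$-subgroup $S$ of $\wh\pi$ contains the $p$-part of $z$, together with conjugates of the $p$-parts of the $c_i$ and $x_j$. After inverting some of the conjugates of the $c_i$, these elements satisfy the defining relations, so they define a homomorphism $K\to S$. Its composite with $\wh\pi\to K$ sends each generator to a conjugate of itself or of its inverse, and is therefore surjective. Finitely generated pro-$p$ groups are Hopfian, so $K\to S$ is injective.

For type (ii), let a generator of the second factor act by $\lambda\in\Z_p^\times$. If $\lambda=\pm1$, the group is of type (iv). Otherwise the closed subgroup generated by $\lambda$ is open in $\Z_p^\times$, and it determines the isomorphism type. Choose an integer $t>2$ that is $p$-adically close to $\lambda+\lambda^{-1}$. By Hensel's lemma, $X^2-tX+1$ has a root $\mu$ so close to $\lambda$ that it generates the same closed subgroup. Take a torus bundle with monodromy of trace $t$ and determinant $1$. In the completion of its group, the $\mu$-eigenline in $\Z_p^2$ and the $p$-part of the stable letter generate the required group.

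Finally, suppose that $K_i\leq\wh{\pi_1M_i}$ are finitely generated pro-$p$ groups, for $1\leq i\leq r$. The completion of the group of $M_1\#\cdots\#M_r$ contains the free profinite product $G$ of the $K_i$ \cite[\S9.1]{RZ}. A Sylow $p$-subgroup of $G$ contains a conjugate of each $K_i$, and so receives a map from their free pro-$p$ product $\Pi$. The composite $\Pi\to G\to\Pi$ is surjective, and hence injective as before. So $\Pi$ embeds in $G$, and the proof of Corollary \ref{list} is complete.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), \emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Ei} E. Einstein, Hierarchies for relatively hyperbolic virtually special groups, arXiv:1903.12284.

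\bibitem{Gi} R. Gitik, Ping-pong on negatively curved groups, \emph{J. Algebra} 217 (1999), 65--72.

\bibitem{HW} F. Haglund and D. T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

\bibitem{LZ1} L. C. Lopes and P. A. Zalesskii, Prosoluble subgroups of the profinite completion of the fundamental group of compact 3-manifolds, arXiv:2408.04152.

\bibitem{LZ2} L. C. Lopes and P. A. Zalesskii, Pro-$\mathcal C$ groups acting on profinite trees, arXiv:2607.23875.

\bibitem{MP} E. Mart\'inez-Pedroza, Combination of quasiconvex subgroups of relatively hyperbolic groups, \emph{Groups Geom. Dyn.} 3 (2009), 317--342.

\bibitem{Me} O. V. Mel'nikov, Subgroups and homology of free products of profinite groups, \emph{Math. USSR Izv.} 34 (1990), 97--119.

\bibitem{Mi1} A. Minasyan, Separable subsets of GFERF negatively curved groups, \emph{J. Algebra} 304 (2006), 1090--1100.

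\bibitem{Mi2} A. Minasyan, On double coset separability and the Wilson--Zalesskii property, arXiv:2208.04058.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Os} D. Osin, Peripheral fillings of relatively hyperbolic groups, \emph{Invent. Math.} 167 (2007), 295--326.

\bibitem{PS} N. Petrosyan and B. Sun, Cohomology of group theoretic Dehn fillings II, arXiv:1908.01290.

\bibitem{Qu} D. Quillen, The spectrum of an equivariant cohomology ring I, II, \emph{Ann. of Math.} 94 (1971), 549--602.

\bibitem{Ri} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{WZg} H. Wilton and P. Zalesskii, Profinite properties of graph manifolds, \emph{Geom. Dedicata} 147 (2010), 29--45.

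\bibitem{WZ} H. Wilton and P. Zalesskii, Distinguishing geometries using finite quotients, \emph{Geom. Topol.} 21 (2017), 345--384.

\bibitem{WZp} H. Wilton and P. Zalesskii, Pro-$p$ subgroups of profinite completions of 3-manifold groups, arXiv:1612.00198.

\bibitem{Wi} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\bibitem{Za} P. Zalesskii, The profinite completion of relatively hyperbolic virtually special groups, arXiv:2205.13201.

\end{thebibliography}

\end{document}
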